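# An energy proof of the Kim–Kim $L_p$-theorem for fractional SPDEs with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-H. Kim and P. Kim proved well-posedness and maximal $L_p$-regularity for semilinear equations with a random fractional Laplacian driven by infinitely many Lévy processes. We derive their theorem from one application of the finite-dimensional Itô formula, using an energy built from partial square functions. The same computation handles the forcing, the Wiener noise, the jumps, the initial value and the random coefficient. It uses no heat kernel, no parabolic Littlewood–Paley inequality and no prior maximal regularity theorem.

## 1. The theorem

Fix $d,m\ge1$, $\alpha\in(0,2)$, $p\in[2,\infty)$, $\gamma\in\mathbb R$ and $T<\infty$, and put $A=(-\Delta)^{\alpha/2}$ on $\mathbb R^d$. Relative to a complete filtration $(\mathcal F_t)$, let $W^k$ be independent Wiener processes, and let $Y^k_t=\int z\,\tilde N_k(t,dz)$ be independent $\mathbb R^m$-valued pure-jump Lévy martingales. Assume that their Lévy measures satisfy
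$$\Lambda:=\sup_k\int(|z|^2+|z|^p)\,\nu_k(dz)<\infty. \tag{1}$$
Let $a(\omega,t)$ be predictable with $\delta\le a\le\delta^{-1}$ for some $\delta>0$. The equation is
$$du=\big(-aAu+f(u)\big)dt+\sum_kh^k(u)\,dW^k_t+\sum_kg^k(u)\cdot dY^k_t,\qquad u(0)=\eta. \tag{2}$$

Write $H^s$ for the Bessel potential space with norm $\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|_p$. This norm increases with $s$. Functions may take values in a Hilbert space, whose norm we denote by $|\cdot|$. Fix $\varepsilon_1\ge\alpha(\frac12-\frac1p)$ and give
$$X=H^\gamma\times H^{\gamma+\alpha/2}(\ell_2)\times H^{\gamma+\alpha/2+\varepsilon_1}(\ell_2(\mathbb R^m))$$
the sum norm. Let $\mathbb H^s(t)$ and $\mathbb X(t)$ be the $L_p$-spaces of predictable processes on $\Omega\times[0,t]$ with values in $H^s$ and $X$. Put $U^s=L_p(\Omega,\mathcal F_0;H^s)$.

A *solution* is a process $u\in\mathbb H^{\gamma+\alpha}(T)$ such that, for each $\phi\in C_0^\infty$, the integral form of (2) tested against $\phi$ holds almost surely for all $t\le T$.

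**Theorem.** *Let $F=(f,h,g):\Omega\times[0,T]\times H^{\gamma+\alpha}\to X$. Suppose that $F(v)$ is predictable for each $v$, that $F(0)\in\mathbb X(T)$, and that for every $\varepsilon>0$ there is $K_\varepsilon$ with*
$$\|F(v)-F(w)\|_X\le\varepsilon\|v-w\|_{H^{\gamma+\alpha}}+K_\varepsilon\|v-w\|_{H^\gamma}\quad\text{for all }\omega,t,v,w. \tag{3}$$
*Then for each $\eta\in U^{\gamma+\alpha-\alpha/p}$, equation (2) has a unique solution. It has a version that is càdlàg in $H^\gamma$, and for all $t\le T$,*
$$\|u\|_{\mathbb H^{\gamma+\alpha}(t)}+\|Au\|_{\mathbb H^\gamma(t)}+\|F(u)\|_{\mathbb X(t)}\le C\big(\|F(0)\|_{\mathbb X(t)}+\|\eta\|_{U^{\gamma+\alpha-\alpha/p}}\big). \tag{4}$$
*The constant depends only on $d,p,\alpha,\delta,\Lambda,T$ and the function $\varepsilon\mapsto K_\varepsilon$.*

This is the main theorem of Kim and Kim [KK, Theorem 3.9], and it contains their Theorems 2.11, 2.15 and 3.6. Estimate (4) bounds every term of their norm $\|u\|_{\mathcal H_p^{\gamma+\alpha}(t)}$. For $p>2$ they require strict inequality in the condition on $\varepsilon_1$.

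Two points of their statement need correcting. The index $\gamma+\alpha/2-\alpha/p$ on the initial value is a misprint, since their solution norm contains $\|\eta\|_{U^{\gamma+\alpha-\alpha/p}}$. Also, $C$ must depend on $K_\varepsilon$, as the example $f(u)=Ku$ shows.

## 2. Earlier proofs and what is new

The proof in [KK] follows Krylov's theory for $\alpha=2$ [Kr] and extends work of Chang and Lee [CL]. It imports two substantial theorems: deterministic maximal $L_p$-regularity for $A$, and the parabolic Littlewood–Paley inequality of I. Kim and K.-H. Kim [IK1]. It treats the jumps by an infinite-dimensional Kunita inequality and interpolation. It treats the coefficient $a$ by a time change and the method of continuity.

Other routes are known.

* Mikulevičius and Pragarauskas [MP] proved the linear theorem for more general operators, under weaker Besov conditions on $g$ and $\eta$. Their result includes the endpoint value of $\varepsilon_1$.
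* Mikulevičius and Phonsom [MPh] use transition density estimates to verify a stochastic Hörmander condition. See [IK2] for the stochastic Calderón–Zygmund theory behind this approach.
* For the Wiener term, the shortest route I know is that of van Neerven, Veraar and Weis [NVW], through the $H^\infty$-calculus and $R$-boundedness. See [LNVW] for the current state of that theory. The forcing, the jumps and the random coefficient then need separate arguments.

**What is new here is the proof.** Let $v_j$ be the dyadic blocks of $v$. We show that the equation is coercive for the energy
$$\mathcal E(v)=\sum_{n\ge0}2^{-n\alpha}\int\Big(\sum_{j\le n}|v_j|^2\Big)^{p/2}dx .$$
This means that, up to a lower-order term, $A$ dissipates $\mathcal E(v)$ at a rate of at least $c\|v\|_p^p$ (Lemma 1). The proof is Cauchy–Schwarz and a telescoping sum. It replaces all the tools listed above, and it needs neither maximal functions nor the Burkholder–Davis–Gundy inequality. To my knowledge, this energy has not previously been used to prove maximal regularity.

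Several ingredients are familiar. Energy estimates for a single dyadic block are standard in fluid mechanics (see [Li] and its references), but they give Besov norms rather than the norms in (4). The symmetrisation in Lemma 1 is the one behind the Stroock–Varopoulos inequality. Telescoping powers of partial square functions is a classical device for martingales [Ga]. The reduction to one value of $\gamma$ and the use of a fixed point follow [Kr, KK].

## 3. Notation and textbook facts

We write $\lesssim$ for inequality up to a constant depending only on $d,p,\alpha,\delta,\Lambda$. When $p=2$, the factor $|b|^{p-2}$ means $1$.

Fix a smooth radial function $\varphi$ equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$. Define the blocks
$$v_0=\varphi(D)v,\qquad v_j=\varphi(2^{-j}D)v-\varphi(2^{1-j}D)v\quad(j\ge1),$$
and put
$$\lambda_n=2^{n\alpha},\qquad S_nv=(v_0,\dots,v_n),\qquad Q_sv=\Big(\sum_{j\ge0}4^{js}|v_j|^2\Big)^{1/2}.$$
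Note that $S_nv$ is a *vector* of blocks, so $|S_nv|$ increases to $Q_0v$.

We use two classical facts from analysis. They describe the spaces and the operator, and neither involves time.

**(A)** The norms $\|v\|_{H^s}$ and $\|Q_sv\|_p$ are equivalent [Tr, §2.5.6]. The Hilbert-valued case follows from the scalar case by Khintchine's inequality.

**(B)** The operator $A:H^{s+\alpha}\to H^s$ is bounded [St, Ch. V, §3.2]. For $v\in H^2$,
$$Av=\frac12\int\big(2v-v(\cdot+y)-v(\cdot-y)\big)\,\mu(dy),\qquad\mu(dy)=c_{d,\alpha}|y|^{-d-\alpha}dy,$$
where $c_{d,\alpha}>0$ and the integral converges absolutely in $L_p$. This is [DPV, §3] for Schwartz functions, and it extends by density.

From probability we use Itô's formula in $\mathbb R^{n+1}$, the Itô isometry and Doob's inequality. We also use that (1) implies $\mathbb E|Y^k_T|^p<\infty$ [Sa, Theorem 25.3].

Let $B_R\subset L_p$ be the closed subspace of functions with Fourier support in $\{|\xi|\le R\}$. We call such functions *band-limited*. There is a Schwartz function $\rho$ with $v=\rho*v$ for all $v\in B_R$. Hence all $H^s$-norms are equivalent on $B_R$, point evaluations are continuous on $B_R$, and $A:B_R\to B_R$ is bounded.

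The operator $(1-\Delta)^{(\gamma+\alpha)/2}$ commutes with $A$ and shifts all the spaces isometrically. **We may therefore assume $\gamma=-\alpha$.** The shift replaces $C_0^\infty$ by another dense class of Schwartz test functions. This is harmless, because we prove existence for all Schwartz test functions and uniqueness for any dense class. Now $u$ takes values in $L_p$, we have $\eta\in U^{-\alpha/p}$, and
$$\|f\|_{H^{-\alpha}}+\|h\|_{H^{-\alpha/2}}+\|g\|_{H^{-\alpha/p}}\le\|F\|_X,\qquad\|g\|_{H^{-\alpha/2}}\le\|g\|_{H^{-\alpha/p}}. \tag{5}$$

## 4. The energy

For band-limited $v$, define the energy and the dissipation by
$$\mathcal E(v)=\sum_{n\ge0}\lambda_n^{-1}\int|S_nv|^p\,dx,\qquad\mathcal D(v)=\sum_{n\ge0}\lambda_n^{-1}\int|S_nv|^{p-2}\,S_nv\cdot S_nAv\,dx.$$
The integrals do not depend on $n$ for large $n$, so both series converge.

**Lemma 1 (coercivity).** *For real-valued band-limited $v$, we have $\mathcal D(v)\ge0$ and*
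$$\|v\|_p^p\lesssim\mathcal D(v)+\mathcal E(v).$$

*Proof.* Write $\nabla_yv(x)=v(x+y)-v(x)$. For vectors $b,c$,
$$2\big(|c|^{p-2}c-|b|^{p-2}b\big)\cdot(c-b)=\big(|c|^{p-2}+|b|^{p-2}\big)|c-b|^2+\big(|c|^{p-2}-|b|^{p-2}\big)\big(|c|^2-|b|^2\big),$$
and the right side is at least $|b|^{p-2}|c-b|^2$. Let $V=S_nv$, so that $S_nAv=AV$. By (B), a translation in $x$, and $|\nabla_yV|\ge|\nabla_yv_n|$,
$$\begin{aligned}\int|V|^{p-2}V\cdot AV\,dx&=\frac12\iint\nabla_y\big(|V|^{p-2}V\big)\cdot\nabla_yV\,dx\,\mu(dy)\\&\ge\frac14\int|V(x)|^{p-2}\int|\nabla_yv_n(x)|^2\,\mu(dy)\,dx.\end{aligned}\tag{6}$$
In particular, every term of $\mathcal D(v)$ is nonnegative.

Next we bound the inner integral from below at every point $x$. Choose an even real Schwartz function $\chi$ with $\int\chi=0$ whose Fourier transform equals $1$ near $\{\frac12\le|\xi|\le2\}$. Put $\chi_n=2^{nd}\chi(2^n\cdot)$. For $n\ge1$ we have $v_n=\chi_n*v_n$, and therefore
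$$v_n(x)=\int\chi_n(y)\nabla_yv_n(x)\,dy.$$
By Cauchy–Schwarz and scaling,
$$|v_n(x)|^2\le\int\chi_n(y)^2|y|^{d+\alpha}dy\int\frac{|\nabla_yv_n(x)|^2}{|y|^{d+\alpha}}dy\lesssim\lambda_n^{-1}\int|\nabla_yv_n(x)|^2\,\mu(dy). \tag{7}$$

Finally, convexity of $r\mapsto r^{p/2}$ gives
$$|S_nv|^p-|S_{n-1}v|^p\le\tfrac p2|S_nv|^{p-2}|v_n|^2.$$
Sum over $n\ge1$ and integrate in $x$. Then (7) and (6) give
$$\|Q_0v\|_p^p-\|v_0\|_p^p\le\frac p2\sum_{n\ge1}\int|S_nv|^{p-2}|v_n|^2dx\lesssim\mathcal D(v).$$
Since $\|v_0\|_p^p\le\mathcal E(v)$, the lemma follows from (A). ∎

The other terms in Itô's formula are bounded by summing a geometric series.

**Lemma 2.** *For band-limited $v,w$, possibly vector-valued,*
$$\sum_n\lambda_n^{-1}\int|S_nv|^{p-2}\,|S_nv\cdot S_nw|\,dx\lesssim\|v\|_p^{p-1}\|w\|_{H^{-\alpha}}, \tag{8}$$
$$\sum_n\lambda_n^{-1}\int|S_nv|^{p-2}\,|S_nw|^2\,dx\lesssim\|v\|_p^{p-2}\|w\|_{H^{-\alpha/2}}^2, \tag{9}$$
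$$\|v\|_{H^{-\alpha}}^p\lesssim\mathcal E(v)\lesssim\|v\|_{H^{-\alpha/p}}^p. \tag{10}$$

*Proof.* For $\theta>0$ and $b_j\ge0$,
$$\sum_n\lambda_n^{-\theta}\sum_{j\le n}b_j=(1-2^{-\alpha\theta})^{-1}\sum_j\lambda_j^{-\theta}b_j. \tag{11}$$
Use $|S_nv|\le Q_0v$ and (11) with $\theta=1$. The summed integrand in (8) is at most a constant times
$$(Q_0v)^{p-2}\sum_j\lambda_j^{-1}|v_j||w_j|\le(Q_0v)^{p-1}Q_{-\alpha}w.$$
The summed integrand in (9) is at most a constant times $(Q_0v)^{p-2}(Q_{-\alpha/2}w)^2$. Hölder's inequality and (A) give (8) and (9).

For the upper bound in (10), put $Q=Q_{-\alpha/p}v$. Then $|S_nv|\le\lambda_n^{1/p}Q$, so (11) with $\theta=2/p$ gives
$$\sum_n\lambda_n^{-1}|S_nv|^p\le Q^{p-2}\sum_n\lambda_n^{-2/p}|S_nv|^2\lesssim Q^p.$$
Integrate and use (A). For the lower bound, (A) gives
$$\|v\|_{H^{-\alpha}}\lesssim\sum_j\lambda_j^{-1}\|v_j\|_p\le\mathcal E(v)^{1/p}\sum_j\lambda_j^{1/p-1},$$
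and the last series converges. ∎

## 5. The linear equation

**Proposition 3.** *Let $F=(f,h,g)\in\mathbb X(T)$ be independent of $u$, and let $\eta\in U^{-\alpha/p}$. Then (2) has a unique solution, which has a version that is càdlàg in $H^{-\alpha}$. For all $\kappa\ge1$ and $t\le T$,*
$$\begin{aligned}e^{-\kappa t}\,\mathbb E\|u(t)\|_{H^{-\alpha}}^p&+\mathbb E\int_0^te^{-\kappa s}\big(\|u\|_p^p+\kappa\|u\|_{H^{-\alpha}}^p\big)ds\\&\le C_0\Big(\mathbb E\|\eta\|_{H^{-\alpha/p}}^p+\mathbb E\int_0^te^{-\kappa s}\|F\|_X^p\,ds\Big),\end{aligned}\tag{12}$$
*where $C_0=C_0(d,p,\alpha,\delta,\Lambda)$.*

*Proof.* **Step 1: elementary data.** In this step $\psi$ denotes a band-limited Schwartz function. Call the data *elementary* if:

* $\eta$ is a finite sum of terms $1_G\psi$ with $G\in\mathcal F_0$;
* $F$ has finitely many nonzero scalar components, each a finite sum of terms $1_G1_{(r,r']}\psi$ with $G\in\mathcal F_r$.

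Elementary data are dense in $U^{-\alpha/p}\times\mathbb X(T)$, since these rectangles generate the predictable $\sigma$-field and the functions $\psi$ are dense in every $H^s$. For such data, $\eta$, $f$ and the martingale
$$M(t)=\sum_k\int_0^th^k\,dW^k+\sum_k\int_0^tg^k\cdot dY^k$$
take values in a finite-dimensional subspace of some $B_R$, and $\mathbb E\sup_{t\le T}\|M(t)\|_p^p<\infty$. Since $A$ is bounded on $B_R$, Picard iteration solves
$$u(t)=\eta+\int_0^t(f-aAu)\,ds+M(t) \tag{13}$$
path by path. The solution is adapted and càdlàg in $B_R$. By Gronwall's lemma, $\mathbb E\sup_{t\le T}\|u(t)\|_p^p<\infty$.

**Step 2: the estimate for elementary data.** Fix $n$ and $x$. The $\mathbb R^{n+1}$-valued process $V_t=S_nu(t,x)$ satisfies
$$dV=(S_nf-aS_nAu)\,dt+\sum_kS_nh^k\,dW^k+\sum_k\int S_n(g^k\cdot z)\,\tilde N_k(dt,dz).$$
The function $|b|^p$ is $C^2$, and its Hessian has norm at most $p(p-1)|b|^{p-2}$. Hence
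$$0\le|b+c|^p-|b|^p-p|b|^{p-2}b\cdot c\lesssim|b|^{p-2}|c|^2+|c|^p. \tag{14}$$

Apply Itô's formula to $e^{-\kappa t}|V_t|^p$. Apart from the exponential factor, the Wiener correction is $\lesssim|V|^{p-2}|S_nh|^2$. Independent Lévy processes almost surely have no common jumps. So, by (14) and (1), the jump correction is
$$\lesssim\sum_k\big(|V|^{p-2}|S_ng^k|^2+|S_ng^k|^p\big)\le|V|^{p-2}|S_ng|^2+|S_ng|^p.$$
Both $|V_t|^p$ and the $dt$-terms are bounded by a constant times the integrable variable $1+\sup_{s\le T}\|u(s)\|_p^p$. Localisation and dominated convergence therefore remove the local martingale when we take expectations. We obtain
$$\begin{aligned}&e^{-\kappa t}\,\mathbb E|V_t|^p+\mathbb E\int_0^te^{-\kappa s}\big(\kappa|V|^p+pa|V|^{p-2}V\cdot S_nAu\big)ds\\&\quad\lesssim\mathbb E|V_0|^p+\mathbb E\int_0^te^{-\kappa s}\Big(|V|^{p-2}\big(|V\cdot S_nf|+|S_nh|^2+|S_ng|^2\big)+|S_ng|^p\Big)ds.\end{aligned}$$

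Integrate in $x$, multiply by $\lambda_n^{-1}$ and sum over $n$. Fubini's theorem applies, because each term is absolutely integrable by Hölder's inequality and is independent of $n$ for large $n$. Since $a$ does not depend on $x$, the left side becomes
$$e^{-\kappa t}\,\mathbb E\,\mathcal E(u(t))+\mathbb E\int_0^te^{-\kappa s}\big(\kappa\,\mathcal E(u)+pa\,\mathcal D(u)\big)ds.$$
By Lemma 1, (10), $a\ge\delta$ and $\kappa\ge1$, this is at least a positive constant times the left side of (12). By Lemma 2 and (5), the right side becomes at most a constant times
$$\mathbb E\|\eta\|_{H^{-\alpha/p}}^p+\mathbb E\int_0^te^{-\kappa s}\big(\|u\|_p^{p-1}\|F\|_X+\|u\|_p^{p-2}\|F\|_X^2+\|F\|_X^p\big)ds.$$
By Young's inequality, the bracket is at most $\theta\|u\|_p^p+C_\theta\|F\|_X^p$ for any $\theta>0$. The integral of the first term is finite by Step 1, and for small $\theta$ it is absorbed on the left. This proves (12).

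**Step 3: general data.** For elementary data put $N=\|\eta\|_{U^{-\alpha/p}}^p+\|F\|_{\mathbb X(T)}^p$. Use (13) at $t=T$, together with (B) and (12) for $\kappa=1$. This gives $\mathbb E\|M(T)\|_{H^{-\alpha}}^p\le C_TN$. Apply Doob's inequality to the submartingale $\|M(t)\|_{H^{-\alpha}}$ and use (13) again. We get
$$\mathbb E\sup_{t\le T}\|u(t)\|_{H^{-\alpha}}^p+\|u\|_{\mathbb H^0(T)}^p\le C_T'N.$$

Now approximate general data by elementary data. By linearity, the solutions are Cauchy in both norms on the left. Their limit $u\in\mathbb H^0(T)$ is adapted, is càdlàg in $H^{-\alpha}$, and satisfies (12).

Test (13) against a Schwartz function $\phi$. The drift converges by (B). The stochastic integrals converge uniformly in $t$, in $L_2(\Omega)$. This follows from the Itô isometry, Doob's inequality, (1), and the bound $|(h,\phi)|+|(g,\phi)|\le C_\phi\|F\|_X$. Thus $u$ is a solution.

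**Step 4: uniqueness.** Let $w$ be the difference of two solutions. Testing against a countable dense set of functions shows that $w(t)=-\int_0^taAw\,ds$ in $H^{-\alpha}$ for almost every $(\omega,t)$. Since $A$ is bounded on $B_{2^{j+1}}$, each block satisfies
$$\|w_j(t)\|_p\le C_j\int_0^t\|w_j(s)\|_p\,ds.$$
Gronwall's lemma gives $w_j=0$ for every $j$, so $w=0$. ∎

## 6. Proof of the Theorem

Take $\varepsilon=\frac14C_0^{-1/p}$ and $\kappa=1+(K_\varepsilon/\varepsilon)^p$, and define
$$[v]_t^p=\mathbb E\int_0^te^{-\kappa s}\big(\|v\|_p^p+\kappa\|v\|_{H^{-\alpha}}^p\big)ds.$$
The norm $[\cdot]_t$ is equivalent to that of $\mathbb H^0(t)$, uniformly in $t\le T$. By (3),
$$\|F(v)-F(w)\|_X^p\le(2\varepsilon)^p\big(\|v-w\|_p^p+\kappa\|v-w\|_{H^{-\alpha}}^p\big).$$
In particular, $F(v)\in\mathbb X(T)$ whenever $v\in\mathbb H^0(T)$.

Let $\mathcal Rv$ be the solution of the linear equation with data $(\eta,F(v))$. Applying (12) to differences gives
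$$[\mathcal Rv-\mathcal Rw]_t\le\tfrac12[v-w]_t\qquad(t\le T).$$
So $\mathcal R$ has exactly one fixed point $u\in\mathbb H^0(T)$. This is the unique solution of (2), and Proposition 3 provides its càdlàg version.

Moreover $[u]_t\le\frac12[u]_t+[\mathcal R0]_t$, so $[u]_t\le2[\mathcal R0]_t$. Estimate (12) for $\mathcal R0$ now bounds the first term in (4). The second term is bounded by (B), and the third by (3). ∎

**Remark (stopping times and heavy tails).** In [KK, §4] the linear equation is also solved up to a stopping time $\tau\le T$, allowing finitely many of the Lévy processes to have no moments. Their truncation argument applies directly here, with (1) imposed on the remaining processes.

Step 4 is pathwise, so it gives uniqueness among solutions with $\int_0^\tau\|u\|_p^p\,ds<\infty$ almost surely. For existence, extend the data by zero after $\tau$, and delete from the exceptional processes all jumps larger than $r$. Each truncated process is a martingale satisfying (1) plus a constant drift, whose contribution can be moved into $f$. Proposition 3 then gives a solution $u^{(r)}$. By pathwise uniqueness, these solutions agree before the first deleted jump. Almost surely, no jump in $[0,T]$ is deleted once $r$ is large, so the $u^{(r)}$ patch together to a solution.

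## References

[CL] T. Chang and K. Lee, On a stochastic partial differential equation with a fractional Laplacian operator, *Stochastic Process. Appl.* 122 (2012).

[DPV] E. Di Nezza, G. Palatucci and E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, *Bull. Sci. Math.* 136 (2012).

[Ga] A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, Benjamin, 1973.

[IK1] I. Kim and K.-H. Kim, A generalization of the Littlewood–Paley inequality for the fractional Laplacian $(-\Delta)^{\alpha/2}$, arXiv:1006.2898.

[IK2] I. Kim and K.-H. Kim, An $L_p$-boundedness of stochastic singular integral operators and its application to SPDEs, arXiv:1608.08728.

[KK] K.-H. Kim and P. Kim, An $L_p$-theory of stochastic parabolic equations with the random fractional Laplacian driven by Lévy processes, arXiv:1111.4712. Journal version in *Stochastic Process. Appl.* 122 (2012). Numbering and comments refer to the arXiv version.

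[Kr] N. V. Krylov, An analytic approach to SPDEs, in *Stochastic Partial Differential Equations: Six Perspectives*, Math. Surveys Monogr. 64, AMS, 1999, 185–242.

[Li] D. Li, On a frequency localized Bernstein inequality and some generalized Poincaré-type inequalities, arXiv:1212.0183.

[LNVW] E. Lorist, J. van Neerven, M. Veraar and L. Weis, Necessary conditions for deterministic and stochastic maximal regularity, arXiv:2608.20266.

[MP] R. Mikulevičius and H. Pragarauskas, On $L_p$-theory for stochastic parabolic integro-differential equations, arXiv:1012.5816.

[MPh] R. Mikulevičius and C. Phonsom, On the Cauchy problem for stochastic integrodifferential parabolic equations in the scale of $L^p$-spaces of generalized smoothness, arXiv:1805.03232.

[NVW] J. van Neerven, M. Veraar and L. Weis, Stochastic maximal $L^p$-regularity, *Ann. Probab.* 40 (2012), 788–812.

[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

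[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
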